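\documentclass[a4paper,11pt]{amsart}

\usepackage[left=2.5cm,right=2.5cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ga}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\e}{\varepsilon}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tl}[1]{\widetilde{#1}}
\newcommand{\tpi}{\widetilde{\pi}}
\newcommand{\im}[1]{|#1|_{\mathrm{im}}}
\newcommand{\smatrix}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
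\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exe}[thm]{Example}

\title[Structure of Drinfeld quasi-modular forms]{Short proofs of the structure theorems for Drinfeld quasi-modular forms of higher level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Drinfeld quasi-modular forms, false Eisenstein series, hyperderivatives, Hecke operators}
\subjclass[2020]{11F52, 11F25}

\begin{document}

\begin{abstract}
Bandini, Valentino and de Vries showed that a Drinfeld quasi-modular form for a congruence subgroup is a polynomial in the false Eisenstein series with modular coefficients, and determined when all such forms are sums of hyperderivatives. We give short proofs of both theorems. The first comes from a uniqueness argument, with no induction and no transformation law for the coefficients of the associated polynomial. For the second, the only computation is one change of variable in a Taylor series. We also recover their theorems on Hecke operators.
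\end{abstract}

\maketitle

\section{Introduction}

Differentiating the functional equation of a modular form $f$ of weight $k$ for $\SL_2(\Z)$ gives
\[ (cz+d)^{-k-2}f'\Big(\frac{az+b}{cz+d}\Big)=f'(z)+kf(z)\,\frac{c}{cz+d}. \]
Allowing any polynomial in $c/(cz+d)$ on the right, one obtains the \emph{quasi-modular forms}. They have two classical descriptions (see \cite{KZ} and \cite[\S5.3]{Z}): as polynomials in the Eisenstein series $E_2$ with modular coefficients, and as sums of derivatives of modular forms and of $E_2$.

Over $A=\F_q[T]$, with $q$ a power of a prime $p$, the role of $E_2$ is played by Gekeler's false Eisenstein series $E$ \cite{Ge2}, and that of derivatives by the hyperderivatives $\cD_n$ \cite{US}. Bosser and Pellarin \cite{BP} set up the theory for $\GL_2(A)$, and Bandini, Valentino and de Vries \cite{BVV} developed it for a congruence subgroup $\Ga\subseteq\GL_2(A)$. Our purpose is to give simpler proofs of the two structure theorems of \cite{BVV} (Sections \ref{s:E} and \ref{s:D}) and of its two main theorems on Hecke operators (Section \ref{s:H}). No result of \cite{BVV} or \cite{BP} is used.

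The starting point is the following observation. Since $E|\g$ is an affine function of $c/(cz+d)$, the definition of a quasi-modular form $f$ can be rewritten as
\[ f|\g=\sum_i g_i\,(E|\g)^i\qquad\text{for all }\g\in\Ga, \]
for uniquely determined analytic functions $g_i$. Slashing by $\delta\in\Ga$ only permutes these equations, and replaces $g_i$ by $g_i|\delta$. So the $g_i$ are modular.

\subsection{Algebraic structures}
We write $M_{k,m}(\Ga)$ for the modular forms of weight $k$ and type $m$, and $\tl M^{\leqslant\ell}_{k,m}(\Ga)$ for the quasi-modular ones of depth at most $\ell$. Put $o(\Ga)=\#\det\Ga$.

\begin{thm}[Theorem \ref{t:E}; {\cite[Theorem 1.1]{BVV}}]\label{t:1}
For all $k,m$ and $\ell$,
\[ \tl M^{\leqslant\ell}_{k,m}(\Ga)=\bigoplus_{i=0}^{\ell}M_{k-2i,m-i}(\Ga)\,E^i, \]
and the depth of a nonzero form equals its degree in $E$.
\end{thm}

The second description depends on the non-vanishing hypothesis
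\begin{equation}\tag{NVH}\label{NVH}
\binom{k-i-1}{i}\not\equiv0\pmod p\quad\text{whenever }\ 1\leqslant i\leqslant\ell,\ \ 2i<k\ \text{ and }\ M_{k-2i,m-i}(\Ga)\neq0 .
\end{equation}

\begin{thm}[Theorem \ref{t:D}; {\cite[Theorem 1.2]{BVV}}]\label{t:2}
Let $k\geqslant1$. Let $V=\C_\infty\cD_{k/2-1}E$ if $k$ is even, $k\leqslant2\ell$ and $m\equiv k/2\pmod{o(\Ga)}$, and let $V=0$ otherwise. Then
\[ \tl M^{\leqslant\ell}_{k,m}(\Ga)=V\oplus\bigoplus_{0\leqslant i\leqslant\ell,\ 2i<k}\cD_iM_{k-2i,m-i}(\Ga) \]
if and only if \eqref{NVH} holds.
\end{thm}

In weight $k\leqslant0$ every quasi-modular form is constant, so nothing is lost by taking $k\geqslant 1$. The proof shows slightly more: the existence of these expansions, and the uniqueness of the modular forms appearing in them, are each equivalent to \eqref{NVH}.

\subsection{Hecke operators}
For $\eta\in\GL_2(K)$, where $K=\F_q(T)$, let $T_\eta$ be the Hecke operator of \cite{BVV}, recalled in \eqref{e:T}. Let $\sum_if_iX^i$ be the associated polynomial of $f$ (Definition \ref{d:qm}).

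\begin{thm}[Theorem \ref{t:H}; {\cite[Theorem 1.3]{BVV}}]\label{t:3}
$T_\eta$ is a well-defined endomorphism of $\tl M^{\leqslant\ell}_{k,m}(\Ga)$. One has $T_\eta f=\lambda f$ exactly when $T_\eta f_i=\lambda(\det\eta)^{-i}f_i$ for every $i$.
\end{thm}

\begin{thm}[Theorem \ref{t:U}; {\cite[Theorem 1.4]{BVV}}]\label{t:4}
Let $\p=(\wp)$ be a nonzero prime, and put $E_\p(z)=E(z)-\wp E(\wp z)$. For $\Ga=\Ga_0(\m\p)$, the operator $U_\p$ acts on the expansions of Theorem \ref{t:1} by
\[ U_\p\Big(\sum_{n=0}^\ell g_nE^n\Big)=\sum_{i=0}^\ell\wp^i\Big(\sum_{n=i}^{\ell}\binom ni U_\p(g_nE_\p^{\,n-i})\Big)E^i . \]
\end{thm}

\medskip

We end the Introduction by comparing with earlier proofs. Theorem \ref{t:1} was first proved in level one by Bosser and Pellarin \cite[Lemma 2.6]{BP}, by induction on the depth. Chen and Gezmi\c{s} \cite[\S5]{CG} obtained it in any level from their theory of nearly holomorphic forms (see also \cite{GV}). The proof in \cite[Proposition 3.1]{BVV} is the closest to ours: it writes down the same functions $g_i$, and checks their modularity by computing their associated polynomials. Both \cite{BP} and \cite{BVV} first need the transformation law of the $f_i$, which goes back to \cite[Lemme 119]{MR}. Here the quasi-modularity of the $f_i$ is a consequence of the theorem. Deducing invariance from uniqueness is, of course, a familiar device in Galois descent.

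The proof of Theorem \ref{t:2} in \cite{BVV} quotes the associated polynomial of $\cD_nf$ from \cite[Proposition 3.1]{BP} and three further formulas from \cite{US}. To treat the cusps, it develops the double-slash operator and shows, by a computation with binomial sums, that this operator commutes with $\cD_n$. We replace all of this by Proposition \ref{p:D} and Cauchy's estimate. The formula of that proposition is essentially known (see \cite{BP}, \cite{US} and \cite[\S4.1]{CG}); what we contribute is its short derivation, and a form of it that handles modularity and the cusps together. The change of variable is borrowed from the classical expansion of a modular form about a point $z$ \cite[\S5.1]{Z}, with $\g^{-1}(\infty)$ in place of $\bar z$. The final induction on the depth is the classical one. In Section \ref{s:H} the definitions are those of \cite{BVV}, which adapt \cite{CL} and \cite{Mo}. Theorem \ref{t:1} reduces the identities needed there to the case $f=E$.

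\section{Quasi-modular forms and their associated polynomials}\label{s:Q}

Let $K_\infty=\F_q(\!(1/T)\!)$, let $\C_\infty$ be its completed algebraic closure, and let $\cR$ be the ring of rigid analytic functions on $\Omega=\C_\infty\setminus K_\infty$. For $\g=\smatrix abcd\in\GL_2(K)$, $f\in\cR$ and $k,m\in\Z$, put
\[ \ka_\g(z)=\frac{c}{cz+d},\qquad (f|_{k,m}\g)(z)=(\det\g)^m(cz+d)^{-k}f(\g z). \]
The slash operator is a right action. It is multiplicative if weights and types are added in products. We omit the indices when the weight and type of the function are clear; $\ka_\g$ is given weight $2$ and type $1$. We fix a subgroup $\Ga\subseteq\GL_2(A)$ containing a principal congruence subgroup $\Ga(\mathfrak n)$, with $\mathfrak n\neq0$.

\subsection{The associated polynomial}

\begin{defin}\label{d:qm}
A function $f\in\cR$ is a \emph{quasi-modular function} of weight $k$, type $m$ and depth at most $\ell$ for $\Ga$ if there is a polynomial $P_f=\sum_{i=0}^\ell f_iX^i\in\cR[X]$, its \emph{associated polynomial}, with
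\[ f|_{k,m}\g=P_f(\ka_\g)\qquad\text{for all }\g\in\Ga . \]
These functions form a space $\tl W^{\leqslant\ell}_{k,m}(\Ga)$, and $W_{k,m}(\Ga):=\tl W^{\leqslant0}_{k,m}(\Ga)$ is the space of \emph{modular functions}. The coefficient $f_i$ is given weight $k-2i$ and type $m-i$.
\end{defin}

\begin{lem}\label{l:uniq}
If $P\in\cR[X]$ and $P(\ka_\g)=0$ for all $\g\in\Ga$, then $P=0$.
\end{lem}

\begin{proof}
Fix $z\in\Omega$ and evaluate the coefficients of $P$ at $z$. The matrices $\smatrix10c1$ with $c\in\mathfrak n$ give infinitely many distinct roots $c/(cz+1)$ of the resulting polynomial.
\end{proof}

Thus, for given weight and type, $P_f$ is unique, and $f\mapsto P_f$ is linear and multiplicative. Taking $\g=1$ shows that $f_0=f$. The \emph{depth} of $f\neq0$ is $\deg P_f$.

\subsection{Holomorphicity at cusps}
Let $\im z=\inf_{x\in K_\infty}|z-x|$. We call $h\in\cR$ \emph{bounded at infinity} if it is bounded on $\{\im z>R\}$ for some $R$. For instance, $|\ka_\g(z)|\leqslant1/\im z$. Put
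\[ \cB_k=\{h\in\cR:\ h|_{k,m}\g\text{ is bounded at infinity for every }\g\in\GL_2(K)\}. \]
This vector space does not depend on $m$. It is stable under the slash operators of weight $k$, and $\cB_k\cB_{k'}\subseteq\cB_{k+k'}$.

\begin{defin}
A function $f\in\tl W^{\leqslant\ell}_{k,m}(\Ga)$ is a \emph{quasi-modular form} if $f_i\in\cB_{k-2i}$ for all $i$. The space of these is $\tl M^{\leqslant\ell}_{k,m}(\Ga)$.
\end{defin}

These are the definitions of \cite[\S2]{BVV}, with the cusp condition in its ordinary slash form. There the $f_i$ are also required to be periodic, but this is automatic (Corollary \ref{c:coef}). In depth $0$ we get the usual space $M_{k,m}(\Ga)=W_{k,m}(\Ga)\cap\cB_k$ of Drinfeld modular forms \cite[\S\S5--6]{BBP}. The only fact we need about it is the standard one that forms of negative weight vanish and forms of weight zero are constant (see \cite{Ge1,BBP}). Hence
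\begin{equation}\label{e:wt0}
M_{0,m}(\Ga)=\C_\infty\ \text{ if } o(\Ga)\mid m,\qquad M_{0,m}(\Ga)=0\ \text{ otherwise}.
\end{equation}

\begin{exe}\label{x:E}
Let $\tpi$ be a period of the Carlitz module. By \cite[(8.2), (8.4)]{Ge2}, the false Eisenstein series $E(z)=\tpi^{-1}\sum_{a\text{ monic}}\sum_{b\in A}a/(az+b)$ lies in $\cR$, is bounded at infinity, and satisfies
\begin{equation}\label{e:E}
E|_{2,1}\g=E-\ka_\g/\tpi\qquad\text{for all }\g\in\GL_2(A).
\end{equation}
So $E|\g$ is bounded at infinity for $\g\in\GL_2(A)$. Since $A$ is principal, every element of $\GL_2(K)$ is a product $\g\beta$ with $\g\in\GL_2(A)$ and $\beta$ upper triangular. Slashing by $\beta$ preserves boundedness at infinity, because $\im{\beta z}/\im z$ is constant. Therefore $E\in\cB_2$. As $\cB_0$ contains the constants, $E\in\tl M^{\leqslant1}_{2,1}(\Ga)$, with $P_E=E-X/\tpi$.
\end{exe}

\section{The \texorpdfstring{$E$}{E}-expansion}\label{s:E}

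\begin{thm}\label{t:E}
We have
\[ \tl W^{\leqslant\ell}_{k,m}(\Ga)=\bigoplus_{i=0}^{\ell}W_{k-2i,m-i}(\Ga)\,E^i\qquad\text{and}\qquad \tl M^{\leqslant\ell}_{k,m}(\Ga)=\bigoplus_{i=0}^{\ell}M_{k-2i,m-i}(\Ga)\,E^i . \]
The coefficients of the \emph{$E$-expansion} $f=\sum_ig_iE^i$ are determined by
\begin{equation}\label{e:PE}
P_f(X)=\sum_{i=0}^\ell g_i\,(E-X/\tpi)^i .
\end{equation}
In particular, the depth of $f\neq0$ is its degree in $E$.
\end{thm}

\begin{proof}
If the $g_i$ are modular, then $f=\sum_ig_iE^i$ is quasi-modular and satisfies \eqref{e:PE}. The powers of $E-X/\tpi$ form an $\cR$-basis of $\cR[X]$, so $f$ determines the $g_i$.

Conversely, let $f\in\tl W^{\leqslant\ell}_{k,m}(\Ga)$ and \emph{define} $g_i\in\cR$ by \eqref{e:PE}. Setting $X=\ka_\g$ and using \eqref{e:E}, we get
\begin{equation}\label{e:key}
f|\g=\sum_{i=0}^\ell g_i\,(E|\g)^i\qquad\text{for all }\g\in\Ga .
\end{equation}
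Let $\delta\in\Ga$. Write \eqref{e:key} for $\g\delta^{-1}$ and slash it by $\delta$:
\[ f|\g=\sum_{i=0}^\ell(g_i|_{k-2i,m-i}\delta)\,(E|\g)^i\qquad\text{for all }\g\in\Ga . \]
So $\sum_i(g_i|\delta-g_i)(E-X/\tpi)^i$ vanishes at every $\ka_\g$ with $\g\in\Ga$, and Lemma \ref{l:uniq} gives $g_i|\delta=g_i$. Thus the $g_i$ are modular, and \eqref{e:key} with $\g=1$ reads $f=\sum_ig_iE^i$.

For the cusps, expand \eqref{e:PE} in powers of $X$, and then in powers of $E-X/\tpi$:
\begin{equation}\label{e:change}
f_i=(-\tpi)^{-i}\sum_{n=i}^\ell\binom ni g_nE^{n-i},\qquad g_i=(-1)^i\sum_{n=i}^\ell\binom ni\tpi^nf_nE^{n-i}.
\end{equation}
Since $E\in\cB_2$, we have $f_i\in\cB_{k-2i}$ for all $i$ if and only if $g_i\in\cB_{k-2i}$ for all $i$.
\end{proof}

\begin{cor}\label{c:coef}
If $f\in\tl W^{\leqslant\ell}_{k,m}(\Ga)$, then $f_i\in\tl W^{\leqslant\ell-i}_{k-2i,m-i}(\Ga)$, and likewise with $\tl M$ in place of $\tl W$. In particular, $f_\ell$ is modular and every $f_i$ is $\mathfrak n$-periodic.
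\end{cor}

\begin{proof}
The first formula of \eqref{e:change} is an $E$-expansion of $f_i$. For periodicity, note that $\ka_\g=0$ when $\g$ is a translation.
\end{proof}

\section{Hyperderivatives of quasi-modular forms}\label{s:D}

The hyperderivatives of $f\in\cR$ are its Taylor coefficients: $f(z+\e)=\sum_{n\geqslant0}(\cD_nf)(z)\e^n$ for small $\e$. They belong to $\cR$ (see \cite[\S3]{US}). Binomial coefficients may have any integer as upper entry, so that $(1-x)^{-N}=\sum_{s\geqslant0}\binom{N+s-1}{s}x^s$ for all $N\in\Z$.

\begin{prop}\label{p:D}
Let $f\in\cR$ and $\g\in\GL_2(K)$. If $f|_{k,m}\g=\sum_{i=0}^\ell h_i\ka_\g^i$ for some $h_i\in\cR$, then
\begin{equation}\label{e:D}
(\cD_nf)|_{k+2n,m+n}\g=\sum_{i=0}^\ell\sum_{s=0}^n\binom{k+n-i-1}{s}(\cD_{n-s}h_i)\,\ka_\g^{i+s}.
\end{equation}
\end{prop}

\begin{proof}
Let $\g=\smatrix abcd$, fix $z\in\Omega$ and write $\ka=\ka_\g(z)$. For small $\e$, put
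\[ w=z+\frac{\e}{1-\ka\e}. \]
Then $cw+d=(cz+d)/(1-\ka\e)$, and therefore
\[ \ka_\g(w)=\ka\,(1-\ka\e),\qquad \g w-\g z=\frac{(\det\g)(w-z)}{(cw+d)(cz+d)}=\frac{(\det\g)\,\e}{(cz+d)^2}. \]
Evaluate the hypothesis at $w$ and divide by $(1-\ka\e)^k$. Expanding $f$ about $\g z$ and each $h_i$ about $z$, we obtain
\[ \sum_{n\geqslant0}\frac{(\det\g)^{m+n}}{(cz+d)^{k+2n}}(\cD_nf)(\g z)\,\e^n=\sum_{i=0}^\ell\sum_{r\geqslant0}(\cD_rh_i)(z)\,\frac{\ka^i\e^r}{(1-\ka\e)^{k+r-i}}. \]
Comparing the coefficients of $\e^n$, with $r=n-s$, gives \eqref{e:D}.
\end{proof}

\begin{cor}\label{c:D}
If $f\in\tl M^{\leqslant\ell}_{k,m}(\Ga)$, then $\cD_nf\in\tl M^{\leqslant\ell+n}_{k+2n,m+n}(\Ga)$ and
\[ (\cD_nf)_{\ell+n}=\binom{k+n-\ell-1}{n}f_\ell . \]
\end{cor}

\begin{proof}
Apply Proposition \ref{p:D} with $\g\in\Ga$ and $h_i=f_i$. It shows that $\cD_nf$ is a quasi-modular function, with associated polynomial $\sum_{i,s}\binom{k+n-i-1}{s}(\cD_{n-s}f_i)X^{i+s}$. The coefficient of $X^{\ell+n}$ is as stated. For the cusp condition, it is enough to show that $\cD_r\cB_j\subseteq\cB_{j+2r}$ for all $r$ and $j$.

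If $R\geqslant1$, the region $\{\im z>R\}$ contains the closed unit disc about each of its points. By Cauchy's estimate, a bound for a function of $\cR$ on this region is also a bound for its hyperderivatives. Now let $h\in\cB_j$ and $\g\in\GL_2(K)$, and apply Proposition \ref{p:D} to $h$ with $\ell=0$ and $h_0=h|\g$. It expresses $(\cD_rh)|\g$ as a linear combination of the functions $\cD_{r-s}(h|\g)\,\ka_\g^s$, which are all bounded at infinity.
\end{proof}

\subsection{Sums of hyperderivatives}
Fix $k\geqslant1$, $m\in\Z$ and $\ell\geqslant0$, and write $N_i=M_{k-2i,m-i}(\Ga)$. For $g\in N_i$, define
\[ L_ig=\begin{cases}\cD_ig&\text{if }2i\neq k,\\ g\,\cD_{i-1}E&\text{if }2i=k,\end{cases}\qquad\qquad c_i=\begin{cases}\binom{k-i-1}{i}&\text{if }2i\neq k,\\ -1/\tpi&\text{if }2i=k,\end{cases} \]
where $c_i$ is viewed in $\C_\infty$. Recall that $g$ is a constant if $2i=k$, and is zero if $2i>k$. Corollary \ref{c:D}, applied to $g$ in the first case and to $E$ in the second, gives
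\begin{equation}\label{e:top}
L_ig\in\tl M^{\leqslant i}_{k,m}(\Ga)\qquad\text{and}\qquad(L_ig)_i=c_i\,g .
\end{equation}

\begin{thm}\label{t:D}
For the linear map
\[ L:\bigoplus_{i=0}^\ell N_i\longrightarrow\tl M^{\leqslant\ell}_{k,m}(\Ga),\qquad(g_0,\dots,g_\ell)\longmapsto\sum_{i=0}^\ell L_ig_i, \]
the following are equivalent: \textup{(a)} \eqref{NVH} holds; \textup{(b)} $L$ is surjective; \textup{(c)} $L$ is injective.
\end{thm}

\begin{proof}
Call an index $i\leqslant\ell$ \emph{bad} if $N_i\neq0$ and $c_i=0$. Since $c_0=1$, condition \eqref{NVH} says that no index is bad. By \eqref{e:top}:
\begin{itemize}
\item[$(*)$] if $g_n$ is the last nonzero entry of a tuple, then its image under $L$ is nonzero of depth $n$ when $n$ is not bad, and has depth at most $n-1$ when $n$ is bad.
\end{itemize}

Suppose that no index is bad. Then $L$ is injective by $(*)$. If $f\in\tl M^{\leqslant\ell}_{k,m}(\Ga)$ is nonzero of depth $n$, then $0\neq f_n\in N_n$ by Corollary \ref{c:coef}. So $c_n\neq0$, and $f-L_n(f_n/c_n)$ is zero or has smaller depth. By induction, $L$ is surjective.

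Suppose now that some index is bad. If $j$ is the \emph{largest} bad index, then by $(*)$ no element of the image has depth exactly $j$. But $gE^j$ has depth $j$ for $0\neq g\in N_j$, so $L$ is not surjective. If instead $j$ is the \emph{smallest} bad index and $0\neq g\in N_j$, then $L_jg$ has depth at most $j-1$. By the previous paragraph with $j-1$ in place of $\ell$, it equals $\sum_{i<j}L_ig_i$ for some $g_i\in N_i$. So $L$ is not injective.
\end{proof}

Thus $\tl M^{\leqslant\ell}_{k,m}(\Ga)=\bigoplus_{i=0}^\ell L_iN_i$ if and only if \eqref{NVH} holds. By \eqref{e:wt0}, the terms with $2i\geqslant k$ add up to the space $V$ of Theorem \ref{t:2}, which is therefore proved.

\begin{rem}
In the arXiv version of \cite[Theorem 4.6]{BVV}, the congruence that decides whether $\cD_{k/2-1}E$ occurs is taken modulo the number of scalar matrices in $\Ga$. For $\Ga_0(\m)$ this number equals $o(\Ga)$, but in general the modulus must be $o(\Ga)$. For example, if $q$ is odd, then $\SL_2(A)$ contains two scalar matrices, and yet $E\in\tl M^{\leqslant1}_{2,m}(\SL_2(A))$ for every $m$.
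\end{rem}

\section{Hecke operators on quasi-modular forms}\label{s:H}

\subsection{The double-slash operator and eigenforms}
The logarithmic derivative of the cocycle relation for $cz+d$ is
\begin{equation}\label{e:coc}
\ka_{\alpha\beta}=\ka_\alpha|\beta+\ka_\beta\qquad\text{for all }\alpha,\beta\in\GL_2(K).
\end{equation}
In particular, $\ka_\alpha\in\cB_2$. Following \cite{BVV}, for a quasi-modular function $f$ and $\alpha\in\GL_2(K)$ we put
\[ f\|\alpha=\sum_i(f_i|\alpha)\,(-\ka_\alpha)^i . \]
This is additive and multiplicative in $f$, because $P_f$ is. It equals $f|\alpha$ if $f$ is modular or if $\alpha$ is upper triangular. If $f$ is a quasi-modular form of weight $k$, then every summand lies in $\cB_k$, and hence so does $f\|\alpha$.

\begin{lem}\label{l:ds}
For $f\in\tl W^{\leqslant\ell}_{k,m}(\Ga)$, $\g\in\Ga$ and $\alpha,\beta\in\GL_2(K)$, we have
\[ f\|\g\alpha=f\|\alpha\qquad\text{and}\qquad(f\|\alpha)|\beta=\sum_i(f_i\|\alpha\beta)\,\ka_\beta^i . \]
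\end{lem}

\begin{proof}
The last sum makes sense by Corollary \ref{c:coef}. All four expressions are additive and multiplicative in $f$; for the last one, use $(fg)_i=\sum_jf_jg_{i-j}$. By Theorem \ref{t:E}, we may therefore assume that $f$ is modular, in which case both identities are clear, or that $f=E$. Now $E\|\alpha=E|\alpha+\ka_\alpha/\tpi$, so \eqref{e:E} and \eqref{e:coc} give
\begin{align*}
E\|\g\alpha&=(E-\ka_\g/\tpi)|\alpha+(\ka_\g|\alpha+\ka_\alpha)/\tpi=E\|\alpha,\\
(E\|\alpha)|\beta&=E|\alpha\beta+(\ka_{\alpha\beta}-\ka_\beta)/\tpi=E\|\alpha\beta-\ka_\beta/\tpi.\qedhere
\end{align*}
\end{proof}

For $\eta\in\GL_2(K)$ and $f\in\tl M^{\leqslant\ell}_{k,m}(\Ga)$, the Hecke operator is the finite sum
\begin{equation}\label{e:T}
T_\eta f=(\det\eta)^{k-m}\sum_{\alpha\in\Ga\backslash\Ga\eta\Ga}f\|\alpha .
\end{equation}

\begin{thm}\label{t:H}
The function $T_\eta f$ does not depend on the representatives $\alpha$. It lies in $\tl M^{\leqslant\ell}_{k,m}(\Ga)$, and $(T_\eta f)_i=(\det\eta)^i\,T_\eta f_i$. Consequently, $T_\eta f=\lambda f$ if and only if $T_\eta f_i=\lambda(\det\eta)^{-i}f_i$ for all $i$.
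\end{thm}

\begin{proof}
Independence is the first identity of Lemma \ref{l:ds}. Let $\beta\in\Ga$ and sum the second identity over $\alpha$. The products $\alpha\beta$ form another set of representatives, and the normalizing factor in $T_\eta f_i$ is $(\det\eta)^{k-m-i}$. Hence
\[ (T_\eta f)|\beta=\sum_{i=0}^\ell(\det\eta)^i\,(T_\eta f_i)\,\ka_\beta^i . \]
Since $f_i$ is a quasi-modular form, $T_\eta f_i\in\cB_{k-2i}$. So $T_\eta f$ is a quasi-modular form with the stated coefficients. Finally, $T_\eta f=\lambda f$ is equivalent to $P_{T_\eta f}=\lambda P_f$.
\end{proof}

Applying Lemma \ref{l:ds} to $E$ and the group $\GL_2(A)$, we also find, for $\alpha\in\GL_2(K)$, that
\begin{equation}\label{e:conj}
(E\|\alpha)|\beta=E\|\alpha-\ka_\beta/\tpi\qquad\text{for all }\beta\in\alpha^{-1}\GL_2(A)\alpha .
\end{equation}

\begin{rem}
The definitions of \cite{BVV} also allow groups $\Ga\subset\GL_2(K)$ that contain some $\Ga(\mathfrak n)$ with finite index but are not contained in $\GL_2(A)$. Such a group stabilizes the finitely generated, hence free, $A$-module $\sum_{\g\in\Ga}\g A^2$, so it lies in some $\alpha^{-1}\GL_2(A)\alpha$. Our proofs of Theorems \ref{t:1}--\ref{t:3} use only that $E\in\cB_2$ and that \eqref{e:E} holds on $\Ga$. By \eqref{e:conj}, they apply to these groups with $E\|\alpha$ in place of $E$.
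\end{rem}

\subsection{The case \texorpdfstring{$\Ga_0(\m\p)$}{Gamma0(mp)}}
Let $\m$ be a nonzero ideal of $A$, and let $\p=(\wp)$ with $\wp$ monic irreducible. Let $\Ga=\Ga_0(\m\p)$ be the group of matrices in $\GL_2(A)$ with lower left entry in $\m\p$, and let $U_\p=T_\eta$ for $\eta=\smatrix100\wp$. The matrices $\smatrix1Q0\wp$, with $Q\in A$ and $\deg Q<\deg\wp$, represent $\Ga\backslash\Ga\eta\Ga$ (see \cite{Ar}). They are upper triangular, so in every weight and type
\[ (U_\p f)(z)=\sum_Qf(z_Q),\qquad\text{where }z_Q=\frac{z+Q}{\wp}. \]
The function $E_\p(z)=E(z)-\wp E(\wp z)$ equals $E-E\|\alpha$ for $\alpha=\smatrix\wp001$, and so lies in $\cB_2$. Since $\alpha\Ga\alpha^{-1}\subseteq\GL_2(A)$, subtracting \eqref{e:conj} from \eqref{e:E} shows that $E_\p\in M_{2,1}(\Ga)$.

\begin{thm}\label{t:U}
If $f\in\tl M^{\leqslant\ell}_{k,m}(\Ga_0(\m\p))$ has $E$-expansion $\sum_{n=0}^\ell g_nE^n$, then $U_\p f$ has $E$-expansion
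\[ U_\p f=\sum_{i=0}^\ell\wp^i\Big(\sum_{n=i}^{\ell}\binom ni U_\p(g_nE_\p^{\,n-i})\Big)E^i . \]
\end{thm}

\begin{proof}
As $E$ is $A$-periodic, $E(z_Q)=E_\p(z_Q)+\wp E(z)$. Hence
\[ (U_\p f)(z)=\sum_{n=0}^\ell\sum_Qg_n(z_Q)\big(E_\p(z_Q)+\wp E(z)\big)^n , \]
and the binomial theorem gives the formula. It is the $E$-expansion because $g_nE_\p^{\,n-i}$ lies in $M_{k-2i,m-i}(\Ga)$, a space that $U_\p$ preserves.
\end{proof}

\end{document}
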